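\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A characterization of the strong maximum principle\\ for L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

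\begin{document}
\maketitle

\begin{abstract}
We determine all L\'evy operators $I$ and all open sets $\Omega\subset\R^N$ such that, for every $c\in L^\infty_{loc}(\Omega)$, each nonnegative distributional supersolution of
\[
Iu=c(x)u\qquad\text{in }\Omega
\]
is either trivial or locally bounded away from zero. The operator may be nonsymmetric, it may contain drift and degenerate diffusion, and its L\'evy measure is arbitrary. The criterion consists of an explicit chain condition on $\Omega$ and the nonsingularity of one fundamental solution. The second part is automatic for operators with a kernel function, but it cannot be omitted in general. We also characterize the validity of a weak Harnack inequality, which for symmetric operators turns out to be equivalent to the strong maximum principle, and we find the optimal condition on unbounded potentials $c$.
\end{abstract}

{\footnotesize\begin{center}
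\textit{Keywords.} L\'evy Operator $\cdot$ Strong Maximum Principle $\cdot$ Weak Harnack Inequality
\end{center}}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^N$ be a nonempty open set and $c\in L^\infty_{loc}(\Omega)$. If $\Omega$ is connected, a nonnegative supersolution of $-\Delta u=c(x)u$ either vanishes a.e.\ in $\Omega$ or is \emph{strictly positive}, which means that
\[
\essinf_K u>0\qquad\text{for all compact }K\subset\Omega .
\]
Connectedness is also necessary, so for the Laplacian one knows exactly where the strong maximum principle holds. For nonlocal operators the answer must involve the operator and the set together. Jarohs and Weth \cite[Theorem 1.1]{JW} proved the principle for weak supersolutions of locally finite energy and operators
\begin{equation}\label{eq:Ij}
Iu(x)=P.V.\int_{\R^N}(u(x)-u(y))j(x-y)\,dy,\qquad j\ge0\text{ even},\quad\int_{\R^N}(1\wedge|z|^2)j(z)\,dz<\infty,
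\end{equation}
provided that $\Omega$ is a domain and that $j$ does not vanish a.e.\ in any ball around the origin. Our purpose is to remove all of these hypotheses (symmetry, existence of a density, presence of small jumps, connectedness, finite energy) and to replace them by a necessary and sufficient condition.

We consider an arbitrary \emph{L\'evy operator}
\[
Iu(x)=-\tfrac12\tr\bigl(AD^2u(x)\bigr)-b\cdot\nabla u(x)+\int_{\R^N}\bigl(u(x)-u(x+z)+1_{B_1}(z)\,z\cdot\nabla u(x)\bigr)\,\nu(dz).
\]
Here $A$ is a symmetric positive semidefinite matrix, $b\in\R^N$, and $\nu$ is a Borel measure with $\nu(\{0\})=0$ and $\int(1\wedge|z|^2)\,\nu(dz)<\infty$. The formal adjoint $I^*$ has the coefficients $(A,-b,\nu(-\,\cdot))$, and $I$ is \emph{symmetric} if $I=I^*$. For $c\in L^1_{loc}(\Omega)$, a \emph{supersolution} of
\begin{equation}\label{eq:main}
Iu=c(x)u\qquad\text{in }\Omega
\end{equation}
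will always mean a Borel function $u\ge0$ on $\R^N$ such that $u,cu\in L^1_{loc}(\Omega)$ and
\[
uI^*\phi\in L^1(\R^N),\qquad\int_{\R^N}uI^*\phi\,dx\ge\int_\Omega cu\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\Omega),\ \phi\ge0 .
\]
It is \emph{nontrivial} if it does not vanish a.e.\ in $\Omega$. We study three properties of the pair $(I,\Omega)$. Each is required for all $c\in L^\infty_{loc}(\Omega)$, and each implies the preceding one.
\begin{description}
\item[(SMP)$_C$] Every nontrivial supersolution which is continuous in $\Omega$ is positive in $\Omega$.
\item[(SMP)] Every nontrivial supersolution is strictly positive in $\Omega$.
\item[(WH)] For every compact $K\subset\Omega$ there is $C=C(I,\Omega,c,K)$ such that all supersolutions satisfy the weak Harnack inequality
\begin{equation}\label{eq:WH}
\int_Ku\,dx\le C\essinf_Ku .
\end{equation}
\end{description}

The first part of our criterion is geometric. Let $\Pi$ be the orthogonal projection onto
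\[
H:=\Bigl\{\xi\in\R^N:\ A\xi=0,\ \int_{B_1}|\xi\cdot z|\,\nu(dz)<\infty\Bigr\},
\]
and put
\[
b_0:=\Pi b-\int_{B_1}\Pi z\,\nu(dz),\qquad\cC:=H^\perp+[0,\infty)\,b_0,\qquad\Sigma:=\supp\nu .
\]
A \emph{chain in $\Omega$} is a finite sequence $x_0,\dots,x_k\in\Omega$, $k\ge0$, such that for each $i\ge1$
\[
x_i-x_{i-1}\in\Sigma,\qquad\text{or}\qquad x_i-x_{i-1}\in\cC\ \text{ and }\ [x_{i-1},x_i]\subset\Omega .
\]
For $O\subset\Omega$, let $\Omega^-(O)$ be the set of initial points of chains in $\Omega$ ending in $O$, and let $\Omega^+(O)$ be the set of end points of chains in $\Omega$ starting in $O$.

The second part concerns the symbol
\[
\psi(\xi)=\tfrac12A\xi\cdot\xi-ib\cdot\xi+\int_{\R^N}\bigl(1-e^{i\xi\cdot z}+i1_{B_1}(z)\,\xi\cdot z\bigr)\,\nu(dz).
\]
For an open set $S\ni0$, let $U_S$ be the probability measure with
\[
\int_{\R^N}e^{i\xi\cdot z}\,U_S(dz)=\frac1{1+\psi_S(\xi)},\qquad\psi_S(\xi):=\psi(\xi)-\int_{\R^N\setminus S}(1-e^{i\xi\cdot z})\,\nu(dz).
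\]
Up to reflection, $U_S$ is the fundamental solution of $I+1$ in the whole space after the jumps outside $S$ have been discarded. A measure is called \emph{nonsingular} if it is not carried by a Lebesgue null set. Our conditions are the following.
\begin{description}
\item[(C1)] $\Omega^-(B)=\Omega$ for every open ball $B\subset\Omega$.
\item[(C2)] $|\Omega\setminus\Omega^+(B)|=0$ for every open ball $B\subset\Omega$.
\item[(C2)$_S$] $\Omega^+(B)=\Omega$ for every open ball $B\subset\Omega$.
\item[(R)] The measure $U_{\Omega-\Omega}$ is nonsingular.
\end{description}

\begin{thm}[Characterization of the strong maximum principle]\label{thm:main}
Let $I$ be any L\'evy operator and $\Omega\subset\R^N$ any nonempty open set.
\begin{enumerate}
\item[(i)] (SMP)$_C$ holds if and only if (C1) holds.
\item[(ii)] (SMP) holds if and only if (C1), (C2) and (R) hold.
\item[(iii)] (WH) holds if and only if (C1), (C2)$_S$ and (R) hold.
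\end{enumerate}
\end{thm}

If $I$ is symmetric, chains can be reversed, so (C1) and (C2)$_S$ coincide. In that case \emph{the strong maximum principle is equivalent to the weak Harnack inequality}, and both are equivalent to (C1) and (R). For operators with a kernel function the criterion is purely geometric.

\begin{cor}\label{cor:j}
If $\nu$ is absolutely continuous, then (R) may be deleted from Theorem~\ref{thm:main}. If $I$ has the form \eqref{eq:Ij}, then each of (SMP)$_C$, (SMP) and (WH) holds if and only if any two points of $\Omega$ are joined by a finite sequence in $\Omega$ with increments in $\Sigma$. For a domain $\Omega$, this is the case if and only if
\begin{equation}\label{eq:jdomain}
\int_\Omega j(x-y)\,dy>0\qquad\text{for every }x\in\Omega .
\end{equation}
\end{cor}

The hypothesis on $j$ in \cite{JW} implies \eqref{eq:jdomain}. Hence Corollary~\ref{cor:j} contains \cite[Theorem 1.1]{JW} and strengthens its conclusion to \eqref{eq:WH}. It also covers kernels which vanish near the origin. For example, if $j=1_{\{1<|z|<2\}}$ and $\Omega=B_R$, the three properties hold exactly for $R>1$. The equivalences remain valid if only the weak supersolutions of \cite{JW} are admitted, see Remark~\ref{rem:energy}.

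For singular $\nu$, condition (R) is a true restriction. The next result shows that it cannot be expressed through the support of $\nu$, or even through its null sets.

\begin{thm}\label{thm:dyadic}
Let $N=1$, $\beta\ge0$ and
\[
Iu(x)=\sum_{k=2}^\infty(\log k)^\beta\bigl(2u(x)-u(x+2^{-k})-u(x-2^{-k})\bigr),
\]
and let $\Omega$ be an open interval. Then (SMP) and (WH) hold if and only if $\beta\ge1$. For $\beta<1$, the equation $Iu=-u$ in $\Omega$ has a bounded supersolution of locally finite energy which is positive a.e.\ in $\Omega$ and has essential infimum zero on every interval.
\end{thm}

We now compare these results with earlier work. For continuous or viscosity supersolutions, the propagation of zeros along the support of the jump measure is well known, see Coville \cite{Co} and Ciomaga \cite{Ci}. Its relation to support theorems goes back to Stroock and Varadhan \cite{SV}, and the subspace $H$ comes from the support theory of L\'evy processes, see Simon \cite{Si} and Kulik \cite{Ku}. Part (i) of Theorem~\ref{thm:main} belongs to this circle of ideas. The main new statements are (ii) and (iii).

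The closest general result is due to Klimsiak and Komorowski \cite{KK}. For operators with variable coefficients, bounded potentials and bounded subsolutions defined through the associated Markov process, they show that the strong maximum principle is equivalent to the irreducibility of the killed resolvent and to a minorization of it by a positive Borel function. This transfers the question to the killed process. Theorem~\ref{thm:main} answers it for L\'evy operators in terms of the geometry of $\Omega$ and the symbol, with locally uniform lower bounds and for distributional supersolutions. Casado-S\'anchez, Molina-Becerra and Su\'arez \cite{CMS} have recently characterized a.e.\ positivity by a connectivity condition, for a class of symmetric kernels of finite mass on measure spaces.

Strong maximum principles for further classes of operators are given in \cite{FJ} and \cite[Section 2.4.6]{FR}. Weak Harnack inequalities under quantitative lower bounds on the kernel can be found in \cite{DK,BRSS}. Unlike the inequality in \cite{DK}, \eqref{eq:WH} is not claimed to be scale invariant. We also do not treat the $x$-dependent kernels of \cite[Section 2]{JW}. Singular infinitely divisible laws with lacunary atomic L\'evy measures, as in Theorem~\ref{thm:dyadic}, are classical, see \cite{Tu} and \cite[Section 27]{Sa}.

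Our proofs use the L\'evy process generated by $-I$. The central difficulty is that (R) concerns the process in the whole space. Its absolutely continuous part may arise only after many large jumps, and no path in $\Omega$ need be able to perform these jumps in succession. We therefore cut the free path into pieces, each of which fits into $\Omega$ after a translation, and use (C1) to insert connecting paths between the pieces. Since convolution is commutative, the insertions do not destroy the absolutely continuous part. For the necessity, we construct a potential which grows so fast near $\partial\Omega$ that the resolvent preserves upper semicontinuity.

Section~\ref{sec:results} contains results for arbitrary domains and for unbounded potentials. The probabilistic tools are set up in Section~\ref{sec:prelim}. Section~\ref{sec:lower} gives the lower bound for the Green kernel, and Section~\ref{sec:proofs} the proofs of the theorems. Two facts about chains are proved in the Appendix.

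Throughout, $B_r(x)$ is the open ball, $B_r=B_r(0)$, $|E|$ is Lebesgue measure, $[x,y]$ is the segment from $x$ to $y$, and $t^\pm=\max\{\pm t,0\}$. We write $\mu\ll\mu'$ for absolute continuity, $\mu|_Z$ for the restriction of a measure, and $f_\eps=\rho_\eps*f$ for a standard mollification.

\section{Main results for arbitrary domains and unbounded potentials}\label{sec:results}

We first ask which operators satisfy the strong maximum principle in \emph{every} domain. The answer depends on two local conditions.
\begin{description}
\item[(L1)] There are no $r>0$ and $\xi\ne0$ such that $\xi\cdot z\ge0$ for all $z\in\cC\cup(\Sigma\cap B_r)$.
\item[(L2)] $U_{B_r}$ is nonsingular for every $r>0$.
\end{description}
For symmetric $I$, condition (L1) says that $A\xi\cdot\xi+\int_{B_r}(\xi\cdot z)^2\,\nu(dz)>0$ for all $r>0$ and $\xi\ne0$.

\begin{thm}\label{thm:all}
Let $I$ be a L\'evy operator.
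\begin{enumerate}
\item[(i)] The following are equivalent: (a) (L1) holds; (b) (SMP)$_C$ holds in every domain; (c) for every domain $\Omega$ and every $c\in L^1_{loc}(\Omega)$, each nontrivial supersolution of \eqref{eq:main} is positive a.e.\ in $\Omega$.
\item[(ii)] The following are equivalent: (a) (L1) and (L2) hold; (b) (SMP) holds in every domain; (c) (WH) holds in every domain.
\end{enumerate}
If $\nu$ is absolutely continuous, then (L1) implies (L2).
\end{thm}

For instance, let $N=1$, $A=0$ and $\nu=1_{\{z>0\}}z^{-1-\alpha}dz$ with $\alpha\in(0,2)$. Then (SMP) holds in all intervals if and only if $\alpha\ge1$ or $b_0<0$. For singular $\nu$, the following criteria are useful. We put $U:=U_{\R^N}$.

\begin{prop}\label{prop:R}
Let $S\ni0$ be open. Each of the following implies that $U_S$ is nonsingular.
\begin{enumerate}
\item[(a)] Some convolution power of a finite measure $\nu'\le\nu|_S$ is nonsingular.
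\item[(b)] $e^{-t\operatorname{Re}\psi}\in L^1(\R^N)$ for some $t>0$.
\item[(c)] $U$ is absolutely continuous.
\end{enumerate}
\end{prop}

Condition (b) covers all nondegenerate symmetric stable operators and the sums $\sum_i(-\partial_{ii})^{s_i}$. Condition (a) covers, for $N\ge2$, surface measures on spheres contained in $S$.

Next we allow unbounded potentials. Write $Uf(x):=\int f(x+z)\,U(dz)$, and consider the condition
\begin{equation}\label{eq:P}
U(c^-1_K)\in L^\infty(\R^N)\qquad\text{for all compact }K\subset\Omega .
\end{equation}

\begin{thm}\label{thm:pot}
Assume that $(I,\Omega)$ satisfies (SMP), and let $c\in L^1_{loc}(\Omega)$.
\begin{enumerate}
\item[(i)] Every nontrivial supersolution of \eqref{eq:main} is positive a.e.\ in $\Omega$. If \eqref{eq:P} holds, it is strictly positive.
\item[(ii)] If $c\le0$ and \eqref{eq:P} fails, there is a bounded nontrivial supersolution which is not strictly positive.
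\item[(iii)] If (C2)$_S$ holds, and \eqref{eq:P} holds for both $I$ and $I^*$, then \eqref{eq:WH} holds for this $c$ and all compact $K\subset\Omega$.
\end{enumerate}
\end{thm}

For second order operators, positivity results with $L^1$ potentials go back to Ancona \cite{An}, see also \cite{BP}. For self-adjoint operators with a strictly positive Green function, Klimsiak \cite{Kl} has located the zeros of supersolutions by means of a Feynman--Kac formula. We also use such a formula, but we assume neither symmetry nor the existence of a Green function.

\section{Preliminaries on the probabilistic setting}\label{sec:prelim}

Let $X$ be the L\'evy process with $X_0=X_{0-}=0$ and $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. Its paths are right continuous with left limits, and its generator is $-I$. We use the L\'evy--It\^o decomposition, the strong Markov property and time reversal, for which we refer to \cite{Be,Sa}. A star marks objects which belong to $I^*$, that is, to $-X$. We put $\Delta X_t=X_t-X_{t-}$, and we let $\cR_t$ be the closure of $\{X_s:0\le s\le t\}$, which is compact.

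For an open set $S\ni0$, let $X^S$ arise from $X$ by subtracting the jumps which do not lie in $S$. It has the exponent $\psi_S$ and is independent of these jumps. Let $\Gamma^S_t$ be the event that all jumps up to time $t$ lie in $S$. Then
\begin{equation}\label{eq:US}
U_S(E)=\int_0^\infty e^{-t}\,\P(X^S_t\in E)\,dt,\qquad\P(\Gamma^S_t,\,X_t\in E)=e^{-t\nu(\R^N\setminus S)}\,\P(X^S_t\in E).
\end{equation}
Consequently
\begin{equation}\label{eq:null}
U_S(E)=0\quad\Longleftrightarrow\quad\P(\Gamma^S_t,\,X_t\in E)=0\ \text{ for a.e. }t>0 .
\end{equation}
In particular, $U_S\ll U_{S'}$ if $S\subset S'$.

\begin{proof}[Proof of Proposition~\ref{prop:R}]
In case (a), $X^S$ is the independent sum of a compound Poisson process with L\'evy measure $\nu'$ and another L\'evy process. Hence, for each $k$, $U_S\ge(\nu')^{*k}*\sigma_k$ with a measure $\sigma_k\ne0$. In case (b), $X^S_s$ has a density for all $s\ge t$, because $\psi-\psi_S$ is bounded. In case (c) we use $U_S\ll U$.
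\end{proof}

Fix nonempty open sets $\Omega_1\subset\subset\Omega_2\subset\subset\cdots$ with union $\Omega$. For a Borel function $0\le V\in L^1_{loc}(\Omega)$, extended by zero, and an open set $D\subset\Omega$, put
\begin{gather*}
a_t(x):=\int_0^tV(x+X_s)\,ds,\qquad P^{D,V}_tf(x):=\E\bigl[e^{-a_t(x)}f(x+X_t);\ x+\cR_t\subset D\bigr],\\
G^V:=\int_0^\infty e^{-t}P^{\Omega,V}_t\,dt,\qquad Q^V_n:=\int_0^nP^{\Omega_n,V}_t\,dt .
\end{gather*}
We omit $V$ if $V=0$, and we write $G(x,E)=G1_E(x)$, and similarly for the other kernels. A path with $x+\cR_t\subset\Omega$ only has jumps in $\Omega-\Omega$ up to time $t$. Hence \eqref{eq:US} gives
\begin{equation}\label{eq:GU}
G(x,E)\le U_{\Omega-\Omega}(E-x).
\end{equation}
We shall often use that $\int\E f(x+X_t)\,dx=\int f\,dx$ for $f\ge0$. It follows that all our kernels respect equality a.e. It also follows that, for a.e.\ $x$, the integral $\int_0^t(V1_{\Omega_n})(x+X_s)\,ds$ is a.s.\ finite for all $t$ and $n$.

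\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $P^D_sP^D_t=P^D_{s+t}$ and $Q_nQ_m\le nQ_{n+m}$. The kernels $Q_n$ increase with $n$, and $G(x,E)>0$ if and only if $Q_n(x,E)>0$ for some $n$.
\item[(ii)] If $O$ is open, then $P^D_t(\cdot,O)$, $Q_n(\cdot,O)$ and $G(\cdot,O)$ are lower semicontinuous. If $G(\cdot,O)>0$ on a compact set $K$, then $\inf_KQ_n(\cdot,O)>0$ for some $n$.
\item[(iii)] $\int g\,P^{D,V}_tf\,dx=\int f\,P^{*D,V}_tg\,dx$ for $f,g\ge0$. The same holds if the weight $e^{-a_t}$ is replaced by any nonnegative Borel function of $a_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Markov property and the compactness of $\cR_t$. For (ii), note that the set $\{x:x+\cR_t\subset D,\ x+X_t\in O\}$ is open for each path, and apply Fatou's lemma. If $G(\cdot,O)>0$ on $K$, the increasing open sets $\{Q_n(\cdot,O)>0\}$ cover $K$. So one of them contains $K$, and $Q_n(\cdot,O)$ attains its minimum on $K$. For (iii), substitute $y=x+X_t$ and use that $(X_{(t-s)-}-X_t)_{s\le t}$ has the same law as $(-X_s)_{s\le t}$.
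\end{proof}

The link between these kernels and chains is the following support theorem. It is proved in the Appendix.

\begin{prop}\label{prop:support}
For every open $O\subset\Omega$ we have $\Omega^-(O)=\{G(\cdot,O)>0\}$ and $\Omega^+(O)=\{G^*(\cdot,O)>0\}$. In particular, both sets are open.
\end{prop}

Let $\tau_n=\tau_n(x):=\inf\{t\ge0:x+X_t\notin\Omega_n\}$. Then
\begin{equation}\label{eq:tau}
\{x+\cR_t\subset\Omega_n\}\subset\{t<\tau_n\}\subset\{x+\cR_t\subset\overline{\Omega_n}\}.
\end{equation}
For $\phi\in C_c^\infty(\R^N)$, the process $\phi(x+X_t)+\int_0^tI\phi(x+X_s)\,ds$ is a martingale which is bounded on bounded time intervals. The product rule and optional stopping give
\begin{equation}\label{eq:dynkin}
\phi(x)=\E\bigl[e^{-a_{t\wedge\tau_n}(x)}\phi(x+X_{t\wedge\tau_n})\bigr]+\E\int_0^{t\wedge\tau_n}e^{-a_s(x)}(I\phi+V\phi)(x+X_s)\,ds
\end{equation}
whenever $a_{t\wedge\tau_n}(x)<\infty$ a.s., and hence for a.e.\ $x$.

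\begin{lemma}\label{lem:mean}
Let $c\in L^1_{loc}(\Omega)$ and $V=c^-$, and let $u$ be a supersolution of \eqref{eq:main}. Then $nu\ge Q^V_nu$ a.e.\ for every $n$.
\end{lemma}

\begin{proof}
Put $w=u1_{\Omega_{n+1}}$, so that $w,Vw\in L^1(\R^N)$. If $0\le\phi\in C_c^\infty(\Omega_{n+1})$, then $I^*\phi\le0$ outside $\Omega_{n+1}$. Hence
\[
\int wI^*\phi\,dx\ge\int uI^*\phi\,dx\ge-\int Vw\phi\,dx .
\]
Taking $\phi=\rho_\eps(x-\cdot)$, we obtain for small $\eps$
\[
Iw_\eps+Vw_\eps\ge-h_\eps\quad\text{in }\Omega_n,\qquad h_\eps:=|(Vw)_\eps-Vw|+V(w-w_\eps)^+ .
\]
Since $w_\eps\to w$ a.e.\ and $V(w-w_\eps)^+\le Vw$, we have $h_\eps\to0$ in $L^1(\R^N)$. Applying \eqref{eq:dynkin} to $w_\eps\ge0$ and using \eqref{eq:tau}, we get
\[
w_\eps(x)\ge P^{\Omega_n,V}_tw_\eps(x)-\int_0^t\E h_\eps(x+X_s)\,ds\qquad\text{for a.e. }x .
\]
The last term has $L^1$ norm $t\|h_\eps\|_{L^1}$, so it tends to zero a.e.\ along a sequence. Fatou's lemma yields $u\ge P^{\Omega_n,V}_tu$ a.e. It remains to integrate over $t\in(0,n)$.
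\end{proof}

The next two lemmas provide our counterexamples.

\begin{lemma}\label{lem:solve}
Let $0\le V\in L^1_{loc}(\Omega)$, and let $f\ge0$ be bounded and Borel. Then $u=G^Vf$ satisfies $0\le u\le\sup f$ and
\[
\int u\,(I^*+V+1)\phi\,dx=\int f\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\]
Thus $u$ is a supersolution with $c=-V-1$. It is nontrivial unless $f=0$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Use \eqref{eq:dynkin} for $I^*$, with the potential $V+1$ and $t=n$, where $\supp\phi\subset\Omega_n$. The first term on the right has modulus at most $e^{-n}\|\phi\|_\infty$. In the second term we let $n\to\infty$. Dominated convergence applies, because $I^*\phi$ is bounded and $\int_0^\infty e^{-a^*_s(x)}V(x-X_s)\,ds\le1$. By \eqref{eq:tau} we obtain
\[
\phi=G^{*V}(I^*+V+1)\phi\qquad\text{a.e.}
\]
As $(I^*+V+1)\phi\in L^1(\R^N)$, we may multiply by $f$, integrate and apply Lemma~\ref{lem:basic}(iii). The last assertion follows from the equation, since $u=0$ outside $\Omega$.
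\end{proof}

\begin{lemma}\label{lem:V}
There is a continuous function $V\ge0$ on $\Omega$ with the following property. If $f\ge0$ is bounded, has compact support in $\Omega$ and is upper (lower) semicontinuous, then $G^Vf$ is upper (lower) semicontinuous in $\Omega$.
\end{lemma}

\begin{proof}
Let $r_n=\dist(\Omega_n,\R^N\setminus\Omega_{n+1})>0$ and $\sigma_n=\inf\{t:|X_t|\ge r_n\}$. Since $\sigma_n>0$ a.s., there is $M_n>0$ with $\E e^{-M_n\sigma_n}\le1/n$. Let $V$ be a continuous majorant of $\sum_nM_n1_{\Omega\setminus\Omega_n}$, which is locally bounded in $\Omega$.

For each path, $a_t$ is continuous on the open set $\{x:x+\cR_t\subset\Omega\}$. So the claim on lower semicontinuity follows from Fatou's lemma.

Now let $f$ be upper semicontinuous, $0\le f\le1$, and let $n$ be so large that $\supp f\subset\Omega_n$. If $y\notin\Omega_{n+1}$, then $y+X_t\notin\Omega_n$ for $t<\sigma_n$. Hence $G^Vf(y)\le\E e^{-M_n\sigma_n}\le1/n$. Put
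\[
u_n(x):=\int_0^\infty e^{-t}\,\E\bigl[e^{-a_t(x)}f(x+X_t);\ x+\cR_t\subset\overline{\Omega_{n+1}}\bigr]\,dt .
\]
By \eqref{eq:tau} and the strong Markov property at $\tau_{n+1}$, we have $u_n\le G^Vf\le u_n+1/n$. The condition $x+\cR_t\subset\overline{\Omega_{n+1}}$ is closed in $x$, so $u_n$ is upper semicontinuous by the reverse Fatou lemma. The same is then true of the uniform limit $G^Vf$.
\end{proof}

\begin{rem}\label{rem:energy}
We say that $u\in L^2_{loc}(\R^N)$ has \emph{locally finite energy} if
\[
\int_K\int_{\R^N}(u(x+z)-u(x))^2\,\nu(dz)\,dx<\infty\qquad\text{for all compact }K\subset\Omega .
\]
Let $I$ be given by \eqref{eq:Ij}, and let $u\ge0$ be such a function. By the Cauchy--Schwarz inequality, $\int_K\int_{|z|>\eps}u(x+z)j(z)\,dz\,dx<\infty$. Cutting off $j$ in $B_\eps$ and letting $\eps\to0$, we find
\[
\int uI\phi\,dx=\frac12\iint(u(x)-u(y))(\phi(x)-\phi(y))j(x-y)\,dx\,dy\qquad\text{for }\phi\in C_c^\infty(\Omega).
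\]
So the nonnegative weak supersolutions of \cite{JW} are exactly our supersolutions of locally finite energy.

For any $I$, locally bounded $V$ and bounded $f$, the function $u=G^Vf$ has locally finite energy. Indeed, $g=f-(V+1)u$ is locally bounded in $\Omega$, and $Iu_\eps=g_\eps$ on any given compact subset of $\Omega$ for small $\eps$. Moreover $\int(u_\eps(\cdot+z)-u_\eps)^2\,\nu(dz)\le2u_\eps Iu_\eps-I(u_\eps^2)$. The integral of the right-hand side against $0\le\phi\in C_c^\infty(\Omega)$ is at most
\[
2\|u\|_\infty\int|g_\eps|\phi\,dx+\|u\|_\infty^2\|I^*\phi\|_{L^1},
\]
and Fatou's lemma gives the claim. All counterexamples in the proofs of Theorems~\ref{thm:main} and~\ref{thm:dyadic} are of this form.
\end{rem}

\section{Proof of a lower bound for the Green kernel}\label{sec:lower}

The aim of this section is the following estimate.

\begin{prop}\label{prop:lower}
Assume (C1) and (R). Then there is an open ball $B\subset\Omega$ such that, for all compact sets $K\subset\Omega$ and $K'\subset\Omega^+(B)$, there are $n\in\N$ and $\delta>0$ with
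\[
Q_nf(x)\ge\delta\int_{K'}f\,dy\qquad\text{for all $x\in K$ and all Borel functions }f\ge0 .
\]
\end{prop}

To exploit translation invariance inside $\Omega$, we introduce the following notion.

\begin{defi}
A nonzero finite Borel measure $\mu$ on $\R^N$ is a \emph{move} if there are a nonempty open set $O\subset\Omega$, $n\in\N$ and $\delta>0$ such that
\[
Q_nf(x)\ge\delta\int f(x+z)\,\mu(dz)\qquad\text{for all $x\in O$ and all Borel functions }f\ge0 .
\]
We then say that $\mu$ is \emph{available on $O$}.
\end{defi}

If $\mu$ is available on $O$, so is every nonzero measure bounded by a multiple of $\mu$. Lemma~\ref{lem:basic}(i) gives the following composition rule:
\begin{equation}\label{eq:compose}
\begin{gathered}
\text{if $\mu_i$ is available on $O_i$ for $i=1,2$, and $\mu_1$ is carried by a set $Z$}\\
\text{with $O_1+Z\subset O_2$, then $\mu_1*\mu_2$ is available on $O_1$.}
\end{gathered}
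\end{equation}
The basic examples are the measures
\[
\gamma_{x,n}(E):=\int_0^n\P\bigl(\overline{B_{1/n}(x)}+\cR_t\subset\Omega_n,\ X_t\in E\bigr)\,dt,\qquad x\in\R^N,\ n\in\N .
\]
If $\gamma_{x,n}\ne0$, it is a move available on $B_{1/n}(x)$. As $n\to\infty$, $\gamma_{x,n}(E)$ increases to $\int_0^\infty P^\Omega_t(x,x+E)\,dt$.

We first cut the free path into moves.

\begin{lemma}\label{lem:cut}
If (R) holds, then some finite convolution product of moves is nonsingular.
\end{lemma}

\begin{proof}
Suppose not. The measures $\gamma_{x,n}$ with $x\in\Q^N$ have only countably many finite convolution products. So there is a Borel set $E$ with $|\R^N\setminus E|=0$ which is a null set for all of them.

Say that a compact set $L$ \emph{fits} if $x+L\subset\Omega$ for some $x$. In this case a closed neighborhood of $L$ also fits, and $\overline{B_{1/n}(x)}+L\subset\Omega_n$ for some $x\in\Q^N$ and all large $n$. Therefore
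\begin{equation}\label{eq:fits}
\int_0^\infty\P(\cR_t\text{ fits},\ X_t\in\cdot\,)\,dt\le\sum_{x\in\Q^N}\sum_{n\in\N}\gamma_{x,n}.
\end{equation}
Let $\cR_{s,s'}$ be the closure of $\{X_r:s\le r\le s'\}$. For $k\ge2$ and $0=t_0<t_1<\dots<t_k$, let $\Lambda(t_1,\dots,t_k)$ be the event that $X_{t_k}\in E$ and that each of the sets $\cR_{t_{i-1},t_i}$ fits. Since $X$ has independent and stationary increments, \eqref{eq:fits} and the choice of $E$ give
\[
\int_{0<t_1<\dots<t_k}\P\bigl(\Lambda(t_1,\dots,t_k)\bigr)\,dt_1\cdots dt_k=0 .
\]
By Fubini's theorem, for a.e.\ $t>0$ the following holds almost surely:
\begin{equation}\label{eq:fubini}
\text{for each $k\ge2$, the event $\Lambda(t_1,\dots,t_{k-1},t)$ occurs only for a null set of $(t_1,\dots,t_{k-1})$.}
\end{equation}

Fix such a $t$, and consider a path in $\Gamma^{\Omega-\Omega}_t$ which satisfies \eqref{eq:fubini}. For each $s\in[0,t]$ the set $\{X_{s-},X_s\}$ fits, since $\Delta X_s\in\Omega-\Omega$. Hence the closed range of the path over some neighborhood of $s$ fits. By Lebesgue's covering lemma, there is $h>0$ such that $\cR_{s,s'}$ fits whenever $0\le s<s'\le t$ and $s'-s<h$. For large $k$, the partitions of $[0,t]$ into $k$ intervals of length less than $h$ form a nonempty open set. So \eqref{eq:fubini} forces $X_t\notin E$.

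We have shown that $\P(\Gamma^{\Omega-\Omega}_t,\,X_t\in E)=0$ for a.e.\ $t$. By \eqref{eq:null}, $U_{\Omega-\Omega}(E)=0$, which contradicts (R).
\end{proof}

The product of two moves need not be a move. The next lemma repairs this by inserting a third factor.

\begin{lemma}\label{lem:insert}
Assume (C1), and let $\mu_1,\mu_2$ be moves. Then there are countably many balls $Z_l$ whose union carries $\mu_1$, and nonzero finite measures $\lambda_l$, such that each $\mu_1|_{Z_l}*\lambda_l*\mu_2$ is a move.
\end{lemma}

\begin{proof}
Let $\mu_i$ be available on $O_i$. Fix $x\in O_1$ and a ball $B_{2r}(y)\subset O_2$. Note that $\mu_1$ is carried by $\Omega-x$.

Let $z\in\Omega-x$. By (C1) and Proposition~\ref{prop:support}, $G(x+z,B_r(y))>0$. Hence there is $n>1/r$ such that the restriction $\lambda$ of $\gamma_{x+z,n}$ to $B_r(y-x-z)$ is nonzero. By \eqref{eq:compose}, $\lambda*\mu_2$ is available on $B_{1/n}(x+z)$. Put $Z=B_{1/(2n)}(z)$. If $\mu_1(Z)>0$, a second application of \eqref{eq:compose} shows that $\mu_1|_Z*\lambda*\mu_2$ is available on $O_1\cap B_{1/(2n)}(x)$.

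Countably many of the balls $Z$ cover $\Omega-x$. We keep those with $\mu_1(Z)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\textit{Claim 1: There is a nonsingular move.}

By Lemma~\ref{lem:cut}, there is a nonsingular product $\mu_1*\dots*\mu_k$ of moves. Choose $k$ minimal, and suppose that $k\ge2$. With $Z_l$ and $\lambda_l$ from Lemma~\ref{lem:insert}, we have $\mu_1\le\sum_l\mu_1|_{Z_l}$. So $\mu_1|_{Z_l}*\mu_2*\dots*\mu_k$ is nonsingular for some $l$. It remains nonsingular after convolution with $\lambda_l\ne0$. Thus
\[
\bigl(\mu_1|_{Z_l}*\lambda_l*\mu_2\bigr)*\mu_3*\dots*\mu_k
\]
is a nonsingular product of $k-1$ moves. This contradiction shows that $k=1$.

\smallskip
\textit{Claim 2: There are open balls $O,B\subset\Omega$, $n_0\in\N$ and $\delta_0>0$ with $Q_{n_0}f\ge\delta_0\int_Bf\,dy$ on $O$ for all $f\ge0$.}

We convolve two absolutely continuous parts, as is customary for spread-out random walks (see e.g.\ \cite{MT}). By Claim 1, $1_E\,dz$ is a move for some Borel set $E$ with $0<|E|<\infty$. Lemma~\ref{lem:insert} with $\mu_1=\mu_2=1_E\,dz$ yields a move with density $1_{E\cap Z}*1_E*\lambda$. This function is continuous and not identically zero. Hence $1_{B_{2r}(z_0)}\,dz$ is a move available on $O=B_r(x_0)$, for suitable $x_0,z_0$ and small $r>0$. For $x\in O$ we have $x+B_{2r}(z_0)\supset B:=B_r(x_0+z_0)$, which gives the inequality. The inequality implies $|B\setminus\Omega_{n_0}|=0$, so $B\subset\overline{\Omega_{n_0}}\subset\Omega$.

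\smallskip
Now let $K\subset\Omega=\Omega^-(O)$ and $K'\subset\Omega^+(B)$ be compact. By Proposition~\ref{prop:support} and Lemma~\ref{lem:basic}(ii), there are $m\in\N$ and $\delta_1>0$ with $Q_m(\cdot,O)\ge\delta_1$ on $K$ and $Q^*_m(\cdot,B)\ge\delta_1$ on $K'$. For $x\in K$, Claim 2 and duality give
\[
Q_mQ_{n_0}Q_mf(x)\ge\delta_1\delta_0\int_BQ_mf\,dy=\delta_1\delta_0\int f(y)\,Q^*_m(y,B)\,dy\ge\delta_1^2\delta_0\int_{K'}f\,dy .
\]
By Lemma~\ref{lem:basic}(i), the left-hand side is at most $mn_0\,Q_{2m+n_0}f(x)$.
\end{proof}

\section{Proof of the maximum principles}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Sufficiency.} Let $c\in L^\infty_{loc}(\Omega)$, let $u$ be a supersolution, and let $K\subset\Omega$ be compact. By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:uQ}
u\ge\kappa_nQ_nu\quad\text{a.e.},\qquad\kappa_n:=n^{-1}\exp\bigl(-n\|c^-\|_{L^\infty(\Omega_n)}\bigr).
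\end{equation}
Assume (C1). If $u$ is nontrivial and continuous in $\Omega$, then $u\ge\eta1_O$ for some ball $O\subset\Omega$ and some $\eta>0$. By Proposition~\ref{prop:support} and Lemma~\ref{lem:basic}(ii), $\inf_KQ_n(\cdot,O)>0$ for some $n$. Hence $\essinf_Ku>0$, and (SMP)$_C$ follows.

Assume in addition (R), and let $B$ be the ball of Proposition~\ref{prop:lower}. For each compact $K'\subset\Omega^+(B)$, \eqref{eq:uQ} gives
\[
\essinf_Ku\ge\kappa_n\delta\int_{K'}u\,dy,
\]
with $n$ and $\delta$ independent of $u$. If (C2) holds and $u$ is nontrivial, we can choose $K'$ so that the integral is positive. This proves (SMP). If (C2)$_S$ holds, we can take $K'=K$, which proves (WH).

\smallskip
\textit{Necessity in (i).} Let $V$ be as in Lemma~\ref{lem:V}. Suppose that $x\in\Omega\setminus\Omega^-(B)$ for some ball $B\subset\Omega$, and take $0\le f\in C_c(B)$, $f\not\equiv0$. By Lemmas~\ref{lem:solve} and~\ref{lem:V}, $u=G^Vf$ is a nontrivial supersolution with $c=-V-1$, and it is continuous in $\Omega$. But $u(x)\le Gf(x)=0$ by Proposition~\ref{prop:support}.

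\smallskip
\textit{Necessity in (ii).} Assume (SMP). Then (C1) holds by (i). We claim that
\begin{equation}\label{eq:irred}
G(x,F)>0\qquad\text{for all $x\in\Omega$ and all Borel sets $F\subset\Omega$ with }|F|>0 .
\end{equation}
We may assume that $F$ is compact. With $V$ as before, $u=G^V1_F$ is a nontrivial supersolution which is upper semicontinuous in $\Omega$. If $G(x,F)=0$, then $u(y)\to0$ as $y\to x$, contrary to (SMP). This proves \eqref{eq:irred}.

If $U_{\Omega-\Omega}$ were carried by a null set $Z$, then \eqref{eq:GU} would give $G(x,\Omega\setminus(x+Z))=0$. So \eqref{eq:irred} implies (R). Next, let $B\subset\Omega$ be a ball and $F=\Omega\setminus\Omega^+(B)$. By duality and Proposition~\ref{prop:support},
\[
\int_BG(x,F)\,dx=\int_FG^*(y,B)\,dy=0 .
\]
Hence $|F|=0$ by \eqref{eq:irred}, which is (C2).

\smallskip
\textit{Necessity in (iii).} Assume (WH). Then (SMP) holds, and so do (C1) and (R). Let $B\subset\Omega$ be a ball and $y\in\Omega$. Let $V$ be given by Lemma~\ref{lem:V} for the operator $I^*$. Choose $g\in C_c(B)$ and $h\in C_c(\Omega)$ with values in $[0,1]$, such that $g=1$ on some closed ball $F$ and $h(y)=1$. We apply \eqref{eq:WH} with $K=F\cup\supp h$ and $c=-V-1$ to $u=G^Vf$, where $f\ge0$ is bounded. This gives
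\[
\int f\,G^{*V}h\,dx=\int hu\,dx\le C\essinf_Ku\le\frac C{|F|}\int gu\,dx=\frac C{|F|}\int f\,G^{*V}g\,dx .
\]
Here $C$ does not depend on $f$, and $G^{*V}g$ and $G^{*V}h$ are continuous in $\Omega$. Hence $G^{*V}h(y)\le C|F|^{-1}G^{*V}g(y)$. The left-hand side is positive, by the right continuity of the paths at $t=0$. Thus $G^*(y,B)>0$, that is, $y\in\Omega^+(B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:j}]
Let $\nu$ be absolutely continuous, assume (C1), and put $S=\Omega-\Omega$. We show that (R) holds. If $\nu(S)>0$, this follows from Proposition~\ref{prop:R}(a). If $\nu(S)=0$, then $\Sigma\cap S=\emptyset$, so all increments of chains lie in $\cC$. Moreover, $H=\ker A$. If $H\ne\{0\}$, there is $\xi\in H\setminus\{0\}$ with $\xi\cdot b_0\ge0$. Then $\xi\cdot x$ is nondecreasing along chains, contrary to (C1). So $A$ is invertible, and Proposition~\ref{prop:R}(b) applies.

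Now let $I$ be given by \eqref{eq:Ij}. By symmetry, all three properties are equivalent to (C1). Call two points of $\Omega$ equivalent if they are joined by a finite sequence in $\Omega$ with increments in $\Sigma=-\Sigma$. For $x\in\Omega$ put $E_x=\Sigma\cap(\Omega-x)$. This set is nonempty if and only if $\int_\Omega j(x-y)\,dy>0$, and then $|E_x|>0$. In that case $E_x-E_x$ is a neighborhood of $0$ by Steinhaus' theorem. The sequences $x,\ x+z,\ x+z-z'$ with $z,z'\in E_x$ then show that $x$ is an interior point of its class. Thus \eqref{eq:jdomain} implies that all classes are open.

If there is only one class, then (C1) and \eqref{eq:jdomain} clearly hold. Conversely, assume (C1). If $0\in\Sigma$, then \eqref{eq:jdomain} holds, so the classes are open and each segment in $\Omega$ lies in a single class. If $0\notin\Sigma$, then $\cC=\{0\}$, and (C1) forces \eqref{eq:jdomain}. In both cases the classes are open and no chain leaves its class. By (C1) each class is dense, so there is only one. Finally, if $\Omega$ is connected and \eqref{eq:jdomain} holds, there is only one class because the classes are open.
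\end{proof}

For Theorem~\ref{thm:all} we need a geometric fact, which is proved in the Appendix.

\begin{lemma}\label{lem:chain}
If (L1) holds, then every domain satisfies (C1) and (C2)$_S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(i) Suppose that (L1) fails for some $r$ and $\xi$, and let $\Omega=B_{r/2}$. Then $\xi\cdot x$ is nondecreasing along chains in $\Omega$. So (C1) fails, and with it (b). Moreover, for $O=\Omega\cap\{\xi\cdot x<0\}$, the nontrivial supersolution $G1_O$ vanishes on $\Omega\setminus O$. So (c) fails as well.

Now assume (L1). Then (b) follows from Lemma~\ref{lem:chain} and Theorem~\ref{thm:main}. To prove (c), let $u$ be a supersolution and $B_{3r}(x_0)\subset\Omega$. Put
\[
Z=B_r(x_0)\cap\{u=0\},\qquad Z'=B_r(x_0)\setminus Z,\qquad\mu(E)=\int_0^\infty e^{-t}\,\P(\cR_t\subset B_{2r},\ X_t\in E)\,dt .
\]
By Lemma~\ref{lem:chain} and Proposition~\ref{prop:support}, applied to the domain $B_{2r}$, the measure $\mu$ charges every nonempty open subset of $B_{2r}$.

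Let $V=c^-$. For a.e.\ $x$, the measures $Q^V_n(x,\cdot)$ and $Q_n(x,\cdot)$ have the same null sets, since $a_t(x)$ is a.s.\ finite on $\{x+\cR_t\subset\Omega_n\}$. Hence Lemma~\ref{lem:mean} gives $\mu(Z'-x)\le G(x,Z')=0$ for a.e.\ $x\in Z$. Integrating over $Z$, we find
\[
\int|Z\cap(Z'-z)|\,\mu(dz)=0 .
\]
The integrand is continuous and vanishes outside $B_{2r}$, so it vanishes identically. Its Lebesgue integral equals $|Z||Z'|$. Thus each point of $\Omega$ has a neighborhood in which either $u=0$ a.e.\ or $u>0$ a.e. Since $\Omega$ is connected, (c) follows.

(ii) Each set $\Omega-\Omega$ contains a ball $B_r$, and $U_{B_r}\ll U_{\Omega-\Omega}$. So (L2) implies (R). Together with Lemma~\ref{lem:chain} and Theorem~\ref{thm:main}, this shows that (a) implies (c). Clearly (c) implies (b). Finally, (b) implies (L1) by part (i), and it implies (L2) by Theorem~\ref{thm:main} applied to $\Omega=B_{r/2}$.

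If $\nu$ is absolutely continuous and (L1) holds, then $B_{r/2}$ satisfies (C1), and hence (R) by the proof of Corollary~\ref{cor:j}. This is (L2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
By Theorem~\ref{thm:main}, conditions (C1), (C2) and (R) hold. Let $V=c^-$, and let $B,K,K',n,\delta$ be as in Proposition~\ref{prop:lower}. For $M\in\N$ put
\[
R_Mf(x):=\int_0^n\E\bigl[f(x+X_t);\ x+\cR_t\subset\Omega_n,\ a_t(x)>M\bigr]\,dt .
\]
Then $Q_n-R_M$ is a nonnegative kernel, and $Q^V_n\ge e^{-M}(Q_n-R_M)$. By Lemma~\ref{lem:mean} and Markov's inequality, every supersolution satisfies
\begin{equation}\label{eq:RM}
ne^Mu\ge(Q_n-R_M)u\quad\text{a.e.},\qquad\text{and}\qquad R_M1\le\frac{ne^n}M\,U(V1_{\Omega_n}).
\end{equation}

(i) By (C2), we can choose $K'$ with $|K'|>0$ and $u\ge\eta>0$ on $K'$. For a.e.\ $x\in K$ and all $M$, we then have
\[
ne^Mu(x)\ge\eta\Bigl(\delta|K'|-\frac{ne^n}M\,U(V1_{\Omega_n})(x)\Bigr).
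\]
The function $U(V1_{\Omega_n})$ is integrable, hence finite a.e. So $u>0$ a.e.\ in $K$. Under \eqref{eq:P}, one value of $M$ serves for a.e.\ $x$, and $\essinf_Ku>0$.

(ii) Let \eqref{eq:P} fail for the compact set $K$, and put $V_K=V1_K\in L^1(\R^N)$. Define
\[
\alpha_t(x)=\int_0^tV_K(x+X_s)\,ds,\qquad u(x)=\int_0^\infty e^{-t}\,\E e^{-\alpha_t(x)}\,dt .
\]
Then $0<u\le1$ a.e. By Lemma~\ref{lem:solve}, applied in $\R^N$, we have $Iu+V_Ku=1-u\ge0$ in the sense of distributions. So $u$ is a nontrivial supersolution of \eqref{eq:main} with $c=-V$. For a.e.\ $x$ we have, almost surely,
\[
1-e^{-\alpha_t(x)}=\int_0^tV_K(x+X_s)\,e^{-(\alpha_t(x)-\alpha_s(x))}\,ds .
\]
The Markov property turns this into $1-u=U(V_Ku)$ a.e. If $u\ge\eta>0$ a.e.\ in $K$, then $UV_K\le1/\eta$ a.e., contrary to the choice of $K$.

(iii) Take $K'=K$, where we may assume $|K|>0$. By \eqref{eq:RM}, its analogue for $I^*$, and Lemma~\ref{lem:basic}(iii), both marginals of the measure $dx\,R_M(x,dy)$ on $K\times K$ have densities bounded by $C_0/M$, with $C_0$ independent of $M$. Let $g$ be the density of the absolutely continuous part of this measure. The nonnegative measure $dx\,(Q_n-R_M)(x,dy)$ has an absolutely continuous part with density at least $(\delta-g)^+$ on $K\times K$. So \eqref{eq:RM} gives
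\[
ne^Mu(x)\ge\int_K(\delta-g(x,y))^+u(y)\,dy\qquad\text{for a.e. }x\in K .
\]
We apply this inequality twice, and use $(\delta-s)^+(\delta-t)^+\ge\delta^2-\delta s-\delta t$ for $s,t\ge0$. This yields
\[
(ne^M)^2u(x)\ge\Bigl(\delta^2|K|-\frac{2\delta C_0}M\Bigr)\int_Ku\,dy\qquad\text{for a.e. }x\in K .
\]
For large $M$, this is \eqref{eq:WH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Put $w_k=(\log k)^\beta$. Condition (L1) holds, and
\[
\psi(2\pi\eta)=\sum_{k\ge2}2w_k\bigl(1-\cos(2\pi2^{-k}\eta)\bigr).
\]

\textit{The case $\beta\ge1$.} For an integer $m=\sum_{i\ge0}d_i2^i\ge0$ with binary digits $d_i$, put $J(m)=\{k\ge2:d_{k-1}\ne d_{k-2}\}$. This finite set determines $m$. If $\eta\in[m,m+1)$ and $k\in J(m)$, the fractional part of $2^{-k}\eta$ lies in $[\frac14,\frac34]$. Hence $\psi(2\pi\eta)\ge\sum_{k\in J(m)}2w_k$, and
\[
\int_0^\infty e^{-\psi(2\pi\eta)}\,d\eta\le\prod_{k\ge2}(1+e^{-2w_k})<\infty .
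\]
Proposition~\ref{prop:R}(b) and Theorem~\ref{thm:all} give (SMP) and (WH).

\smallskip
\textit{The case $0\le\beta<1$.} We first show that $U$ is singular. Let
\[
T_n(x)=\sum_{m=1}^n\cos(2\pi2^mx),\qquad Z=\{x\in\R:\ T_{2^l}(x)\ge2^{3l/4}\text{ for all large }l\}.
\]
Since $T_n$ is $1$-periodic and $\int_0^1T_n^2\,dx=n/2$, Chebyshev's inequality and the Borel--Cantelli lemma give $|Z|=0$.

Fix $t>0$. We have $X_t=\sum_k2^{-k}Y_k$ with independent, symmetric, integer valued $Y_k$ of variance $2tw_k$. Let $n\ge2$. Since $w_k$ is nondecreasing and $w_{n+l}\le(1+l)w_n$, we have for $1\le m\le n$
\[
\psi(2\pi2^m)\le4\pi^2\sum_{k>m}w_k4^{m-k}\le Cw_n .
\]
As $\beta<1$, it follows that
\[
\E T_n(X_t)=\sum_{m=1}^ne^{-t\psi(2\pi2^m)}\ge ne^{-Ctw_n}\ge2n^{3/4}\qquad\text{for large }n .
\]
Changing $Y_k$ by an integer $d$ does not affect the terms of $T_n(X_t)$ with $m\ge k$. So it changes $T_n(X_t)$ by at most $4\pi|d|\min\{1,2^{n-k}\}$. We now use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: the variance of a function of independent variables is at most half the sum of the mean square changes caused by resampling one variable. Applied to the partial sums of $\sum_k2^{-k}Y_k$, it gives in the limit
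\[
\operatorname{Var}T_n(X_t)\le Ct\sum_kw_k\min\{1,4^{n-k}\}\le C't\,nw_n .
\]
Thus $\P(T_n(X_t)<n^{3/4})\le C't\,w_nn^{-1/2}$ for large $n$. This is summable along $n=2^l$, so $X_t\in Z$ a.s. Since $t$ was arbitrary, $U(Z)=1$.

Choose a compact set $F\subset\Omega\setminus(Z+\Q)$ with $|F|>0$, and let $u=G1_F$. By Lemma~\ref{lem:solve} and Remark~\ref{rem:energy}, $u$ is a bounded nontrivial supersolution of $Iu=-u$ with locally finite energy. It is positive a.e.\ in $\Omega$ by Theorem~\ref{thm:all}(i). On the other hand, $u\le U1_F$, and $U1_F$ is upper semicontinuous and vanishes on $\Q$. So the essential infimum of $u$ on every interval is zero. In particular, (SMP) and (WH) fail.
\end{proof}

\appendix
\section{Appendix}

It remains to prove Proposition~\ref{prop:support} and Lemma~\ref{lem:chain}. We begin with a small deviation property of the kind established by Simon \cite{Si}, and we include a proof for completeness.

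\begin{lemma}\label{lem:tube}
For $w\in H^\perp$ and $t,\eps>0$ we have $\P\bigl(\sup_{s\le t}|X_s-s(b_0+w)|<\eps\bigr)>0$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. Consider the vectors
\[
A\eta+\int g(z)(z-\Pi z)\,\nu(dz),
\]
where $\eta\in\R^N$, and $g$ is a Borel function with $|g|\le\frac12$ which vanishes near $0$ and outside $B_\delta$. They form a convex subset of $H^\perp$, and we claim that it is all of $H^\perp$. Otherwise the scalar product with some $\xi\in H^\perp\setminus\{0\}$ is bounded above on it. Varying $\eta$ gives $A\xi=0$. Taking $g=\frac12\operatorname{sign}(\xi\cdot z)1_{\{1/k<|z|<\delta\}}$ and letting $k\to\infty$ gives $\int_{B_\delta}|\xi\cdot z|\,\nu(dz)<\infty$. So $\xi\in H$, a contradiction.

We can therefore choose $\eta$ and $g$ such that
\[
m:=b-\int_{B_1\setminus B_\delta}z\,\nu(dz)+A\eta+\int g(z)z\,\nu(dz)
\]
satisfies $m-\Pi m=w$. Then
\[
|m-b_0-w|=\Bigl|\int_{B_\delta}(1+g(z))\,\Pi z\,\nu(dz)\Bigr|\le\frac32\int_{B_\delta}|\Pi z|\,\nu(dz).
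\]
In the L\'evy--It\^o decomposition of $X$, replace the Poisson measure of jumps by one with intensity $\nu'=(1+g)1_{B_\delta}\nu$, and leave all other terms, including the compensator, unchanged. Near $0$ we have $\nu'=\nu$. Away from $0$ both measures are finite and $\nu'\ll\nu$. So the law of the new process $Y$ on $[0,t]$ is absolutely continuous with respect to that of $X$. We have
\[
Y_s=sm+(W_s-sA\eta)+M_s,
\]
where $W$ is a Brownian motion with covariance $A$, and $M$ is the $\nu'$-compensated sum of jumps, independent of $W$. By Doob's inequality, $\E\sup_{s\le t}|M_s|^2\le6t\int_{B_\delta}|z|^2\,\nu(dz)$.

For small $\delta$, we thus have $t|m-b_0-w|<\eps/3$ and $\P(\sup_{s\le t}|M_s|<\eps/3)>0$. By the Cameron--Martin theorem, also $\P(\sup_{s\le t}|W_s-sA\eta|<\eps/3)>0$. So the event in the lemma has positive probability for $Y$, and hence for $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
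The chains of $I^*$ are the reversed chains of $I$. So it suffices to prove the first identity.

For $x,y\in\Omega$, write $x\to y$ if for each open $O'\ni y$ there is $t\ge0$ with $P^\Omega_t(x,O')>0$. By Lemma~\ref{lem:basic}(i) and (ii), this relation is transitive. If $P^\Omega_t(x,O')>0$, then right continuity and Fatou's lemma give $\liminf_{s\downarrow t}P^\Omega_s(x,O')>0$, and so $G(x,O')>0$. Hence the inclusion $\Omega^-(O)\subset\{G(\cdot,O)>0\}$ follows once we know that $x\to y$ for each step $(x,y)$ of a chain.

Let first $y-x=w+\lambda b_0$ with $w\in H^\perp$, $\lambda\ge0$ and $[x,y]\subset\Omega$. For $t>0$ close to $\lambda$, the segment $\{x+s(b_0+w/t):0\le s\le t\}$ lies in $\Omega$ and ends close to $y$. So $x\to y$ by Lemma~\ref{lem:tube}.

Next let $z=y-x\in\Sigma\setminus\{0\}$ and $0<\eps<|z|$, so that $0<\nu(B_\eps(z))<\infty$. The jumps in $B_\eps(z)$ are independent of the rest of the process. For small $t>0$, with positive probability there is exactly one such jump up to time $t$, while the rest of the process stays in $B_\eps$. On this event,
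\[
x+\cR_t\subset B_{3\eps}(x)\cup B_{3\eps}(y)\qquad\text{and}\qquad x+X_t\in B_{3\eps}(y).
\]
As $\eps$ is arbitrarily small, $x\to y$.

Conversely, let $G(x,O)>0$. Almost surely all jumps of $X$ lie in $\Sigma$, and
\[
\Pi X_s=sb_0+\sum_{r\le s}\Pi\Delta X_r\qquad\text{for all }s,
\]
where the sum converges absolutely. So there are $t>0$ and a path with these properties such that $x+\cR_t\subset\Omega$ and $x+X_t\in O$. Choose $\eps>0$ with $x+\cR_t+B_{3\eps}\subset\Omega$ and $B_\eps(x+X_t)\subset O$. Choose $\delta\in(0,\eps)$ with $\sum_{r\le t,\,|\Delta X_r|<\delta}|\Pi\Delta X_r|<\eps$, and put
\[
y_s:=x+X_s-\sum_{r\le s,\ |\Delta X_r|<\delta}\Pi\Delta X_r .
\]
This path is right continuous with left limits, it stays within $\eps$ of $x+X_s$, and $y_0=x$, $y_t\in O$. Take a partition $0=s_0<\dots<s_k=t$ which contains all times with $|\Delta X_r|\ge\delta$ and satisfies $|y_{s_i-}-y_{s_{i-1}}|<\eps$ for all $i$.

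We have $\Pi(y_{s_i-}-y_{s_{i-1}})=(s_i-s_{i-1})b_0$, so $y_{s_i-}-y_{s_{i-1}}\in\cC$. The increment $y_{s_i}-y_{s_i-}$ either lies in $\Sigma$, or lies in $H^\perp$ and has length less than $\eps$. By the choice of $\eps$, all these points lie in $\Omega$, and so do all the segments of length less than $\eps$ between them. Hence $y_{s_0},y_{s_1-},y_{s_1},\dots,y_{s_k}$ is a chain in $\Omega$ from $x$ to $O$.
\end{proof}

The following rounding argument plays the role of the lattice path lemma in \cite{JW}.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Since (L1) for $I$ implies (L1) for $I^*$, it suffices to prove (C1). Let $r>0$. By (L1), the convex cone generated by $T_r=(\cC\cup\Sigma)\cap B_r$ lies in no closed half-space, so it equals $\R^N$. By Carath\'eodory's theorem, each $v\in\R^N$ can be written as $\sum_{i=1}^N\lambda_iv_i$ with $\lambda_i\ge0$ and $v_i\in T_r$.

Let $s$ increase from $0$ to $1$, and record the values of $\sum_i\lfloor s\lambda_i\rfloor v_i$, carrying out simultaneous increments one at a time. We obtain a finite sequence which starts at $0$ and has increments in $T_r$. It stays within $Nr$ of $[0,v]$ and ends within $Nr$ of $v$.

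Now let $\Omega$ be a domain, $x\in\Omega$, and $B\subset\Omega$ a ball. Join $x$ to the center of $B$ by a polygonal path in $\Omega$ with $m$ edges. Starting at $x$, concatenate the sequences which belong to the edge vectors. The resulting points, and the segments between consecutive ones, stay within $(mN+1)r$ of the polygonal path. The last point is within $mNr$ of the center of $B$. For small $r$, this is a chain in $\Omega$ from $x$ to $B$.
\end{proof}

\end{document}
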